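\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\Td}{\mathbb{T}^d}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\fB}{\hat f_{\mathrm B}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator*{\argmin}{argmin}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{assumption}{Assumption}
\newtheorem{example}{Example}
\newtheorem*{Maintheorem}{Main Theorem}
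\numberwithin{equation}{section}

\title{Geometric Adaptation of Frame-constrained\\ Total Variation Estimators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Minimizing total variation (TV) under multiscale constraints is nearly minimax over functions of bounded variation. That theory gives a disc the same rate as the roughest function of the class, and it does not distinguish directional dictionaries from wavelets. We prove that such estimators also exploit the smoothness of edges. For piecewise constant functions with separated $C^2$ edges in Gaussian white noise, the minimax $L^q$-rate is $n^{-\min\{1/2,\,2/((d+1)q)\}}$. In dimension $d\ge3$ the frame-constrained TV estimator with a dictionary of thin slabs attains it up to logarithmic factors, and adapts to every edge smoothness between $2$ and $d-1$. In the plane, a block version of the estimator attains it up to an arbitrarily small power of $n$, obeys a nearly optimal pointwise error bound and has no Gibbs overshoot. Both estimators stay nearly minimax over bounded variation, while wavelet constraints are polynomially slower at edges. The proofs rest on the sign of the error near an edge and, in the plane, on an induction over scales for the Lagrange multipliers.
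\end{abstract}

\tableofcontents

\section{Introduction}

Suppose that a real function $f$ on the torus $\Td=\R^d/\mathbb Z^d$, $d\ge2$, is observed in Gaussian white noise,
\begin{equation}\label{model}
dY(x)=f(x)\,dx+\frac{\sigma}{\sqrt n}\,dW(x),
\end{equation}
with $\sigma>0$ known. Write $Y(\phi)=\int\phi\,dY$. Del \'Alamo, Li and Munk \cite{ALM} studied the \emph{frame-constrained total variation (TV) estimator}
\begin{equation}\label{est}
\hat f_\Phi\in\argmin_{g\in X_n}|g|_{BV}\quad\text{subject to}\quad\max_{\phi\in\Phi_n}\big|\langle\phi,g\rangle-Y(\phi)\big|\le\gamma_n .
\end{equation}
Here $\Phi_n$ is a finite dictionary of functions of unit $L^2$-norm, $\gamma_n$ is of order $\sqrt{\log n/n}$, and $X_n=\{g\in BV:\|g\|_\infty\le\log n\}$. For many dictionaries they proved that the $L^q$-risk over bounded functions of bounded variation is $n^{-\min\{1/(d+2),1/(dq)\}}$ up to logarithmic factors, and that no estimator has a better polynomial rate.

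This leaves open the question that led to such estimators. Cand\`es and Guo \cite{CG} combined TV with directional frames in order to recover \emph{edges}, and a smooth edge is far more regular than a generic function of bounded variation. The $BV$ rate does not see this regularity. Wavelet constraints already reach it, and the analysis of curvelets and shearlets in \cite{ALM} uses only a wavelet basis that is added to them. Nor is it obvious that directional elements should help. The estimator leaves the data as far as the constraints allow, and an edge can be blurred or roughened at almost no cost in total variation.

We show that they do help, and that they lead to the minimax exponent for smooth edges in every dimension.

\subsection*{Constraints that follow an edge}

A $C^2$ edge stays within distance $\rho$ of a hyperplane over a length of order $\sqrt\rho$. We therefore test the residuals on thin sets. For $d\ge3$ we keep \eqref{est} unchanged, and let $\Phi_n$ contain the normalized indicators of dyadic cubes intersected with slabs (Assumption~\ref{ass}). In the plane we cut thin parallelograms into cells, and replace the maximum in \eqref{est} by an average over the cells of each parallelogram (Definition~\ref{def:block}). Both estimators solve convex programs with polynomially many linear constraints. Neither uses any knowledge of $f$.

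\begin{Maintheorem}[Informal]
Let $f$ be piecewise constant, with well separated $C^2$ edges $\Sigma$. The minimax $L^q$-rate over such functions is $n^{-\min\{\frac12,\frac{2}{(d+1)q}\}}$, $1\le q<\infty$.
\begin{itemize}
\item[a)] For $d\ge3$, the estimator \eqref{est} attains this rate up to logarithmic factors. With curved slabs it does the same for $C^\alpha$ edges, simultaneously for all $2\le\alpha\le d-1$.
\item[b)] For $d=2$ and any $\eps>0$, a block version $\fB$ of \eqref{est} attains this rate up to a factor $n^\eps$. With high probability,
\[
|\fB(x)-f(x)|\le C\,\frac{\log n}{\sqrt n}\,\dist(x,\Sigma)^{-3/4-\eps}\qquad\text{for almost all }x .
\]
\item[c)] Both estimators are also minimax over bounded variation, up to logarithmic factors.
\item[d)] With wavelet constraints alone, the worst-case risk of \eqref{est} is at least of order $n^{-\frac{2}{(d+2)q}}$.
\end{itemize}
\end{Maintheorem}

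The proof of a) starts from a calibration of $f$. The inequality $|\hat f_\Phi|_{BV}\le|f|_{BV}$ forces the estimator to cross each edge almost monotonically. Up to a remainder that is controlled in $BV$, the error is thus positive on the low side of the edge and negative on the high side. It cannot cancel inside a slab that lies on one side, so the constraints bound its \emph{absolute value}. This gives an optimal $L^1$ bound in every dimension.

In the plane, the $L^1$-risk is limited to $n^{-1/2}$ by the unknown contrast, and an $L^1$ bound of that size yields nothing beyond the $BV$ rate in $L^2$. For b) we use that $\fB$ is an exact minimizer. Each active constraint exerts a force on its level curves. The block structure makes this force point towards the true edge, except in cells that straddle the edge, and these cells are much thinner than their parallelogram. A level curve can therefore be pushed out to distance $\rho$ only by parallelograms much wider than $\rho$. A bound on their multipliers gives a pointwise bound at distance $\rho$, and this in turn bounds the multipliers at width $\rho$. We iterate from coarse to fine scales.

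\begin{example}
For the squared $L^2$-error at $C^2$ edges, the rates compare as follows, with logarithms omitted.
\begin{center}
\begin{tabular}{c|cccc}
 & $BV$ bound \cite{ALM} & wavelet constraints, at best & this paper & minimax\\\hline
$d=2$ & $n^{-1/2}$ & $n^{-1/2}$ & $n^{-2/3+\eps}$ & $n^{-2/3}$\\
$d=3$ & $n^{-1/3}$ & $n^{-2/5}$ & $n^{-1/2}$ & $n^{-1/2}$
\end{tabular}
\end{center}
\end{example}

\subsection*{Related work}

The minimax rates for smooth boundaries are classical; see Korostelev and Tsybakov \cite{KT} and Mammen and Tsybakov \cite{MT}. In the plane they are nearly attained by wedgelets \cite{Don} and by curvelet thresholding \cite{CD}. Our slabs are close relatives of wedgelets, of the surflets of \cite{CWBB} and of the detectors in \cite{ADH}. What is new here is that minimizing total variation under multiscale constraints reaches these rates.

Multiscale constraints go back to Nemirovski \cite{Nem}. They were combined with TV in \cite{CG,FMM} and analysed in \cite{GLM,ALM,AM}. Constraints on blocks of residuals appear in \cite{BCRS,DHR} and in the survey \cite{HLM}. We know of no earlier bound for an estimator of this type that improves on the $BV$ rate at curved edges.

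For TV-regularized least squares \cite{ROF} on a grid, worst-case bounds are given in \cite{HR}. Chatterjee and Goswami \cite{ChG} proved the faster squared rate $n^{-3/4}$ for signals that are constant on a few axis-parallel rectangles. They also showed that, in the small-noise limit, a diagonal edge gives no improvement on $n^{-1/2}$. Zhang \cite{Zha} recently obtained elementwise bounds and the rate $n^{-3/4}$ for the penalized estimator, again for axis-parallel rectangles.

Several tools are borrowed. The functional $\cD$ of Section~\ref{sec:sign} is a Bregman distance, as in Burger and Osher \cite{BO}. The density estimate in Lemma~\ref{lem:max} follows the classical argument used for TV denoising by Chambolle, Duval, Peyr\'e and Poon \cite{CDPP}. Lemma~\ref{lem:mult} uses Widman's hole-filling device \cite{Wid}, and Lemma~\ref{lem:force} is inspired by the Lewy--Stampacchia inequality for obstacle problems \cite{LS}.

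\subsubsection*{Organization of the paper}

Section~\ref{sec:res} contains the definitions and results, Section~\ref{sec:proofs} the proofs of the theorems, and Section~\ref{sec:out} some open problems. The Appendix proves an elementary geometric lemma and the propositions of Section~\ref{sec:ex}.

\subsubsection*{Notation}

We write $\|\cdot\|_q$ for the $L^q(\Td)$-norm, $a_\pm=\max\{\pm a,0\}$, and $B(x,\rho)$ for an open ball. A set $S$ has volume $|S|$, diameter $d_S$ and normalized indicator $\phi_S=|S|^{-1/2}1_S$. Suprema and infima of functions are essential ones. Positive constants $C,c$ may change from line to line and never depend on $n$ or $f$.

\section{Results}\label{sec:res}

\subsection{Basic definitions}

The seminorm $|g|_{BV}=|Dg|(\Td)$ is the isotropic total variation, and $BV_L=\{g:\|g\|_\infty\le L,\ |g|_{BV}\le L\}$. We use the standard calculus of $BV$ functions and sets of finite perimeter from \cite{AFP}.

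\begin{definition}\label{def:class}
Let $\alpha\ge2$, $0<r\le1/10$ and $L\ge2$. A function $f$ with $\|f\|_\infty\le L$ belongs to $\cE^\alpha(r,L)$ if there is a nonempty compact $C^2$ hypersurface $\Sigma\subset\Td$ without boundary, with a continuous unit normal $\nu$, such that:
\begin{itemize}
\item[a)] every point at distance less than $2r$ from $\Sigma$ has a unique nearest point on $\Sigma$;
\item[b)] $f$ is constant on each component of $\Td\setminus\Sigma$, and does not increase when $\Sigma$ is crossed in the direction $\nu$;
\item[c)] if $\alpha>2$, there is a function $\psi$ on $U_r$ with $\|\psi\|_{C^\alpha}\le L$ and $1/2\le\psi/y\le2$ off $\Sigma$.
\end{itemize}
Here $U_\rho=\{x:\dist(x,\Sigma)<\rho\}$, and $y$ is the signed distance to $\Sigma$ on $U_r$, with $\nabla y=\nu$ on $\Sigma$. The $C^\alpha$-norm is the largest of the suprema of the derivatives of order below $\alpha$ and the H\"older constants, with exponent $\alpha-\lceil\alpha\rceil+1$, of the highest of these derivatives on balls in $U_r$.
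\end{definition}

The surface may have many components, nested or not, and the jumps may be arbitrarily small. By a), $y\in C^2(U_r)$ with $|\nabla y|=1$ and $|D^2y|\le1/r$, and $|U_\rho|\le C\rho$ for all $\rho>0$. We put $s=\operatorname{sign}y$ on $U_r$, so that $s=1$ on the low side of the edge. We write $|y|$ for the distance to $\Sigma$ on the whole torus.

All our dictionaries satisfy $cn\le\#\Phi_n\le n^C$. We use the universal threshold
\[
\gamma_n=\kappa\sigma\sqrt{\frac{2\log\#\Phi_n}{n}},\qquad\kappa\ge\sqrt2\ \text{ fixed}.
\]
By the union bound, the event
\[
\cA_n=\Big\{\max_{\phi\in\Phi_n}|\langle\phi,f\rangle-Y(\phi)|\le\gamma_n\Big\}
\]
has probability at least $1-(\#\Phi_n)^{1-\kappa^2}\ge1-C/n$. An estimator is set to zero if no function is feasible. Otherwise a minimizer exists by compactness, and our bounds hold for every minimizer. For $n\ge e^L$ the error is at most $2\log n$ everywhere, so $\cA_n^c$ contributes $O(\log n/n)$ to each risk. It is therefore enough to bound the error on $\cA_n$.

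\subsection{Main results}

\begin{assumption}\label{ass}
For some integer $k\ge1$, the dictionary $\Phi_n$ contains $\phi_S$ for every \emph{slab}
\[
S=\{x\in Q:|P(x-x_Q)|\le1\}
\]
of positive volume. Here $Q$ is a dyadic cube of side at least $1/n$ with lower corner $x_Q$, and $P$ is a polynomial of degree at most $k$ with coefficients in $\{j/n:j\in\mathbb Z,\ |j|\le n^3\}$.
\end{assumption}

There are polynomially many slabs, and the choice $P=0$ gives the dyadic cubes.

\begin{theorem}\label{thm:slab}
Let $d\ge2$ and let Assumption~\ref{ass} hold. For all $2\le\alpha\le k+1$, all $q\in[1,\infty)$ and all large $n$,
\[
\sup_{f\in\cE^\alpha(r,L)}\E\|\hat f_\Phi-f\|_q\le C\log n\,\Big(\frac{\log n}{n}\Big)^{\frac1q\min\{\frac12,\frac{\alpha}{\alpha+d-1}\}} .
\]
\end{theorem}

\begin{definition}\label{def:block}
Let $d=2$, fix $\beta\in(1,2)$ and put $m=\lceil\sqrt{\log n}\,\rceil$. Let $\cR_n$ consist of the closed parallelograms $R$, taken modulo $\mathbb Z^2$, with vertices in $2^{-\lceil3\log_2n\rceil}\mathbb Z^2$ and
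\[
0<d_R\le1/2,\qquad d_R^{1+\beta}\le2|R| .
\]
Divide each side of $R$ into $m$ equal parts, and let $\cC(R)$ be the set of the resulting $m^2$ \emph{cells}. Let $\Phi_n$ consist of the $\phi_S$ for all cells $S$. The \emph{block estimator} $\fB$ minimizes $|g|_{BV}$ over $g\in X_n$ subject to
\begin{equation}\label{block}
\frac1{m^2}\sum_{S\in\cC(R)}\max\big\{|\langle\phi_S,g\rangle-Y(\phi_S)|,\,2\gamma_n\big\}\le3\gamma_n\qquad\text{for all }R\in\cR_n .
\end{equation}
\end{definition}

The condition \eqref{block} is equivalent to the linear constraints
\begin{equation}\label{pattern}
\sum_{S\in\cC(R)}\eta_S\big(\langle\phi_S,g\rangle-Y(\phi_S)\big)\le\gamma_n\Big(m^2+2\sum_{S\in\cC(R)}|\eta_S|\Big),\qquad R\in\cR_n,\ \eta\in\{-1,0,1\}^{\cC(R)} .
\end{equation}
Their number $3^{m^2}\#\cR_n$ is polynomial in $n$. So $\fB$ has the form \eqref{est}, for a dictionary of sign patterns and with thresholds that depend on the pattern.

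\begin{theorem}\label{thm:plane}
Let $d=2$, $\beta\in(1,2)$ and $\lambda=\frac{1+\beta}{2\beta}$. For all large $n$ the following holds.
\begin{itemize}
\item[a)] For every $f\in\cE^2(r,L)$, on the event $\cA_n$ and for almost all $x$,
\begin{gather}
|\fB(x)-f(x)|\le C\,\frac{\log n}{\sqrt n}\,\dist(x,\Sigma)^{-\lambda},\label{pointwise}\\
\inf_{B(x,r/2)}f-C\,\frac{\log n}{\sqrt n}\le\fB(x)\le\sup_{B(x,r/2)}f+C\,\frac{\log n}{\sqrt n}.\label{gibbs}
\end{gather}
\item[b)] For every $q\in[1,\infty)$,
\[
\sup_{f\in\cE^2(r,L)}\E\|\fB-f\|_q\le C(\log n)^2\,n^{-\min\{\frac12,\frac{\beta}{(1+\beta)q}\}} .
\]
\end{itemize}
\end{theorem}

The corresponding lower bound is classical in substance \cite{KT,MT}. We include its short proof for our classes.

\begin{theorem}\label{thm:lower}
For $d\ge2$, $\alpha\ge2$, $q\in[1,\infty)$ and all large $n$, every estimator $\hat f$ satisfies
\[
\sup_{f\in\cE^\alpha(r,L)}\E\|\hat f-f\|_q\ge c\,n^{-\min\{\frac12,\frac{\alpha}{(\alpha+d-1)q}\}} .
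\]
\end{theorem}

\begin{remark}
Theorem~\ref{thm:slab} is thus optimal up to logarithms for all $q$ when $\alpha\le d-1$, and for all $\alpha$ when $q=1$. The exponent in Theorem~\ref{thm:plane}\,b) tends to the optimal one as $\beta\uparrow2$, and it is already optimal for $q\le1/\lambda$. At the same time $\lambda\downarrow3/4$. No estimator satisfies \eqref{pointwise} with an exponent below $3/4$ and probability $1-C/n$, since after truncation it would violate Theorem~\ref{thm:lower} for $q=2$.
\end{remark}

\begin{remark}
Inequality \eqref{gibbs} holds right up to the edge and excludes Gibbs oscillations. Inequality \eqref{pointwise} locates the edge uniformly. For instance, if $f=1_E$, then almost every point of $\{\fB>1/2\}\triangle E$ lies within distance $C(\log^2n/n)^{\beta/(1+\beta)}$ of $\Sigma$.
\end{remark}

\subsection{Examples}\label{sec:ex}

\subsubsection{Functions of bounded variation}

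Adaptation to edges costs at most a logarithmic factor in the worst case. The next statement recovers, for our two estimators, the rate that was shown to be minimax in \cite{ALM}.

\begin{proposition}\label{prop:bv}
Let $\hat f$ be the estimator of Theorem~\ref{thm:slab} or of Theorem~\ref{thm:plane}. For $q\in[1,\infty)$ and large $n$,
\[
\sup_{f\in BV_L}\E\|\hat f-f\|_q\le C(\log n)^2\,n^{-\min\{\frac1{d+2},\frac1{dq}\}} .
\]
\end{proposition}

\subsubsection{Wavelet constraints}

The gain at edges is due to the thin elements of the dictionary.

\begin{proposition}\label{prop:wav}
Consider a periodized, compactly supported, orthonormal tensor wavelet basis with $p>d/2$ continuous derivatives and $p$ vanishing moments. Let $\Phi_n$ consist of its levels $j<\lfloor d^{-1}\log_2n\rfloor$. There is $r>0$ such that, for $q\in[1,\infty)$ and large $n$,
\[
\sup_{f\in\cE^2(r,2)}\E\|\hat f_\Phi-f\|_q\ge c\,\Big(\frac{\log n}{n}\Big)^{\frac2{(d+2)q}} .
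\]
\end{proposition}

This is polynomially slower than the minimax rate, except when $d=2$ and $q=1$.

\section{Proof of the main theorems}\label{sec:proofs}

\subsection{The sign of the error near an edge}\label{sec:sign}

For an error $w=g-f$, define
\[
\omega=(sw)_-\ \text{ on }U_{r/2},\qquad\omega=|w|\ \text{ elsewhere}.
\]
Near the edge, $\omega$ is the part of the error that overshoots. We have $|w|\le sw+2\omega$ on $U_r$. Consequently, if a set $S$ lies in $U_r$ on one side of $\Sigma$, or does not meet $U_{r/2}$, then
\begin{equation}\label{onesided}
\int_S|w|\le\Big|\int_Sw\Big|+2\int_S\omega .
\end{equation}
This applies to every convex set $S$ with $d_S\le r/4$ that does not meet $\Sigma$.

\begin{lemma}\label{lem:sign}
Let $f\in\cE^2(r,L)$, let $|g|_{BV}\le|f|_{BV}$, and put $w=g-f$. With constants depending only on $d$ and $r$, the following holds for $0<\rho\le r$.
\begin{itemize}
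\item[(i)] If $T:\R\to\R$ is nondecreasing and $1$-Lipschitz, then $|f+T(w)|_{BV}-|g|_{BV}\le C\|w-T(w)\|_1$.
\item[(ii)] $\|\omega\|_{d/(d-1)}\le C\|w\|_1$ and $\|w1_{\{|y|\ge\rho\}}\|_{d/(d-1)}\le C\rho^{-1}\|w\|_1$.
\item[(iii)] There is a dyadic $\delta\le1/4$, depending only on $\rho,d,r$, such that
\[
\|w\|_1\le2\int_{U_\rho}|w|+2\sum_Q\Big|\int_Qw\Big| ,
\]
where $Q$ runs over the dyadic cubes of side $\delta$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $z=-(1-2|y|/r)_+\nabla y$, extended by zero. This is a Lipschitz field with $|z|\le1$, $|\dv z|\le C$ and $z=-\nu$ on $\Sigma$. For $u\in BV$ put
\[
\cD(u)=\int\big(|Du|-z\cdot Du\big)=|u|_{BV}+\int u\dv z .
\]
The measure under the first integral is nonnegative, and $\cD(f)=0$ by Definition~\ref{def:class}\,b). Hence
\begin{equation}\label{breg}
\cD(g)=|g|_{BV}-|f|_{BV}+\int w\dv z\le C\|w\|_1 .
\end{equation}
Off $\Sigma$ we have $Dg=Dw$, and the coarea formula gives
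\begin{equation}\label{mono}
|DT(w)|-z\cdot DT(w)=\int_\R T'(t)\big(|D1_{\{w>t\}}|-z\cdot D1_{\{w>t\}}\big)\,dt\le|Dw|-z\cdot Dw .
\end{equation}

(i) Let $J(u)$ be the trace of $u$ on the high side of $\Sigma$ minus its trace on the low side. The part of $\cD(u)$ carried by $\Sigma$ is $2\int_\Sigma J(u)_-$. The number $J(f+T(w))$ lies between $J(f)\ge0$ and $J(g)$, so its negative part is at most $J(g)_-$. With \eqref{mono} this gives $\cD(f+T(w))\le\cD(g)$, and (i) follows from $|\dv z|\le C$.

(ii) Since $1-|z|\ge\rho/r$ on $\{|y|\ge\rho\}$, \eqref{breg} gives
\begin{equation}\label{far}
|Dw|(\{|y|\ge\rho\})\le C\rho^{-1}\|w\|_1 .
\end{equation}
Multiply $w$ by a cutoff that vanishes on $U_{\rho/2}$, equals one off $U_\rho$ and has gradient at most $2/\rho$. The Sobolev inequality yields the second bound in (ii).

Next apply \eqref{mono} with $T(t)=-t_-$ on $V_+=\{0<y<r\}$. The outer normal of $V_+$ on $\Sigma$ is $z$, and $z$ vanishes near the rest of its boundary. By the Gauss--Green formula,
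\[
|Dw_-|(V_+)+\int_\Sigma\operatorname{tr}w_-=\int_{V_+}\big(|Dw_-|+z\cdot Dw_-\big)+\int_{V_+}w_-\dv z\le C\|w\|_1 ,
\]
with the trace taken from $V_+$. So $w_-1_{V_+}$, cut off between $y=r/2$ and $y=3r/4$, has $BV$-norm at most $C\|w\|_1$. The same holds for $w_+$ on the other side. The Sobolev inequality, and the second bound with $\rho=r/2$, give the first bound.

(iii) Let $\sqrt d\,\delta\le\rho/2$. A cube that meets $\{|y|\ge\rho\}$ lies in $\{|y|\ge\rho/2\}$. Poincar\'e's inequality on these cubes and \eqref{far} give
\[
\int_{\{|y|\ge\rho\}}|w|\le\sum_Q\Big|\int_Qw\Big|+C\delta\rho^{-1}\|w\|_1 .
\]
Choose $\delta$ so that $C\delta/\rho\le1/2$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:slab}}

On $\cA_n$ the function $f$ is feasible. So Lemma~\ref{lem:sign} applies to $w=\hat f_\Phi-f$, and $|\int_Sw|\le2\gamma_n|S|^{1/2}$ for every slab $S$. Put $\psi=y$ if $\alpha=2$.

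\textbf{Step 1: one layer.} Let $1/n\le\rho\le r/20$, and choose a dyadic $\ell\in[c\rho^{1/\alpha},2c\rho^{1/\alpha})$. If $c$ is small, every dyadic cube $Q$ of side $\ell$ that meets the layer $\{\rho\le\psi\le2\rho\}$ lies in $U_r$, and on it $\psi$ is within $\rho/8$ of its Taylor polynomial $P_0$ of degree $\lceil\alpha\rceil-1\le k$. For large $n$ we have $\ell\ge1/n$. Rounding the coefficients of $\frac4{3\rho}(P_0-\frac32\rho)$ then gives a polynomial $P$ as in Assumption~\ref{ass} with
\[
\Big|P(x-x_Q)-\frac4{3\rho}\Big(\psi(x)-\frac32\rho\Big)\Big|\le\frac13\qquad\text{on }Q .
\]
The slab defined by $Q$ and $P$ contains $Q\cap\{\rho\le\psi\le2\rho\}$. It lies in $\{\rho/2\le\psi\le5\rho/2\}\subset\{0<y\le5\rho\}$.

These slabs are disjoint, their number is at most $C\ell^{1-d}$, and their total volume is at most $C\rho$. The same construction works for $-\psi$. By \eqref{onesided}, the Cauchy--Schwarz and H\"older inequalities, and Lemma~\ref{lem:sign}(ii),
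\begin{equation}\label{layer}
\int_{\{\rho\le|\psi|\le2\rho\}}|w|\le C\gamma_n\,\rho^{\frac{\alpha-d+1}{2\alpha}}+C\rho^{1/d}\|w\|_1 .
\end{equation}

\textbf{Step 2: summation.} Put $\rho_*=\gamma_n^{\min\{1,2\alpha/(\alpha+d-1)\}}$. For $\rho_*\le\rho\le1$ the first term in \eqref{layer} is at most $C\rho_*$. Fix $\rho_0\le r/20$, and sum \eqref{layer} over the $O(\log n)$ values $\rho=2^{-j}\rho_0\ge\rho_*$, $j\ge0$. The rest of $U_{\rho_0}$ has volume at most $C\rho_*$, and $|w|\le2\log n$. Therefore
\[
\int_{U_{\rho_0}}|w|\le C\rho_*\log n+C\rho_0^{1/d}\|w\|_1 ,
\]
where the last constant does not depend on $\rho_0$. Choose $\rho_0$ so that $C\rho_0^{1/d}\le1/4$, and apply Lemma~\ref{lem:sign}(iii). The sum over cubes there is at most $C\gamma_n\le C\rho_*$. We obtain $\|w\|_1\le C\rho_*\log n$. The theorem follows from $\|w\|_q\le\|w\|_1^{1/q}\|w\|_\infty^{1-1/q}$. \qed

\subsection{Proof of Theorem~\ref{thm:plane}}

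Throughout this section $d=2$, $f\in\cE^2(r,L)$, $n$ is large, and we work on $\cA_n$. Write
\[
\hat f=\fB,\qquad w=\hat f-f,\qquad\gamma=m\gamma_n\asymp\frac{\log n}{\sqrt n},\qquad\theta=\frac{\beta-1}{2\beta}.
\]
Until the conclusion of the proof, constants depend only on $r$ and $\beta$. In particular, they do not depend on $m$. Functions are extended periodically to $\R^2$. Replacing $(f,Y,\nu)$ by $(-f,-Y,-\nu)$ exchanges the two sides of the edge and the sign of $w$, and we use this symmetry freely.

Since $f$ is feasible, Lemma~\ref{lem:sign} applies with $g=\hat f$. Each cell of $R$ has area $|R|/m^2$, so \eqref{block} gives
\begin{equation}\label{cells}
\sum_{S\in\cC(R)}\Big|\int_Sw\Big|\le4\gamma|R|^{1/2}\qquad(R\in\cR_n).
\end{equation}

\subsubsection*{Step 1: the mass of the error in convex sets}

For a convex set $B$ put $\Gamma(B)=(|B|+d_B^{1+\beta})^{1/2}$, and let
\[
N=\sup\Big\{\frac1{\Gamma(B)}\int_B|w|\ :\ B\text{ convex},\ 0<d_B\le1\Big\}\le\|w\|_\infty<\infty .
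\]
Let $0<\eps\le1/12$. Lemma~\ref{lem:geo} in the Appendix provides a length $\ell(\eps)\le r/4$ with the following property. Each $R\in\cR_n$ that meets $\Sigma$ and has $d_R\le\ell(\eps)$ has a \emph{normal width} $\rho_R\le d_R$ such that
\begin{equation}\label{width}
d_R\le(2\rho_R)^{1/\beta},\qquad|R|\le\rho_Rd_R,\qquad\sup_R|y|\le2\rho_R,\qquad\osc_Sy\le\frac{2\rho_R}m\quad(S\in\cC(R)).
\end{equation}
Let $R^\flat$ be the union of the cells of $R$ that meet $\{|y|\le\eps\rho_R\}$. If $m\ge2/\eps$, then $R^\flat\subset\{|y|\le2\eps\rho_R\}$, and parts b) and c) of that lemma give
\begin{equation}\label{flat}
\int_{R^\flat}|w|\le C\eps^{(\beta-1)/8}N|R|^{1/2},
\end{equation}
with $C$ independent of $\eps$.

We also record a consequence of Taylor's formula. Let $\Lambda\ge1$, and let $b$ be small in terms of $\Lambda$. Since $b^{2/\beta}\le b$, the set $B(x_0,\Lambda b^{1/\beta})\cap\{|y|\le\Lambda b\}$ lies in a rectangle with sides $C(\Lambda)b^{1/\beta}$ and $C(\Lambda)b$. As $1+1/\beta=2\lambda$, its area is at most $C(\Lambda)b^{2\lambda}$, and
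\begin{equation}\label{cap}
\int_{B(x_0,\Lambda b^{1/\beta})\cap\{|y|\le\Lambda b\}}|w|\le C(\Lambda)Nb^{\lambda}\qquad\text{for all }x_0 .
\end{equation}
The tube $U_\rho$ is covered by $C\rho^{-1/\beta}$ balls of radius $\rho^{1/\beta}$. Hence, for small $\rho$,
\begin{equation}\label{tube}
\int_{U_\rho}|w|\le CN\rho^{\theta}.
\end{equation}

\begin{lemma}\label{lem:morrey}
$N+\|w\|_1\le C\gamma$.
\end{lemma}

\begin{proof}
Let $B$ be convex with $0<d_B\le1$, and let $\ell'=\min\{c_1,\ell(\eps)/5\}$, with $c_1$ from Lemma~\ref{lem:geo}\,a). If $d_B>\ell'$, then $\int_B|w|\le C(\eps)\|w\|_1\Gamma(B)$. If $|B|<n^{-2}$, then $\int_B|w|\le2n^{-1}\log n\,\Gamma(B)\le\gamma\Gamma(B)$.

In the remaining case $B$ lies in some $R\in\cR_n$ with $|R|^{1/2}\le C\Gamma(B)$ and $d_R\le\ell(\eps)$. By \eqref{onesided}, \eqref{cells} and Lemma~\ref{lem:sign}(ii), the cells that do not meet $\Sigma$ contribute at most
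\[
(4\gamma+2\|\omega\|_2)|R|^{1/2}\le C(\gamma+\|w\|_1)|R|^{1/2}
\]
to $\int_R|w|$. Any other cell lies in $R^\flat$. By \eqref{flat},
\[
N\le C\eps^{(\beta-1)/8}N+C(\eps)(\gamma+\|w\|_1).
\]
A small fixed $\eps$ gives $N\le C(\gamma+\|w\|_1)$.

Dyadic squares of a fixed side $\delta\le1/4$ belong to $\cR_n$. So Lemma~\ref{lem:sign}(iii), \eqref{cells} and \eqref{tube} give $\|w\|_1\le C\rho^\theta(\gamma+\|w\|_1)+C(\rho)\gamma$. A small fixed $\rho$ completes the proof.
\end{proof}

\subsubsection*{Step 2: the Lagrange multipliers}

The truth satisfies the finitely many affine constraints \eqref{pattern} strictly. By the Lagrange multiplier theorem \cite[Section 8.3]{Lue}, there are constraints $(R_i,\eta_i)$ that hold with equality at $\hat f$, and numbers $\mu_i>0$, such that $\hat f$ minimizes
\[
|g|_{BV}+\sum_i\mu_i\langle\eta_i,g\rangle\qquad\text{over }g\in X_n .
\]
Here we identify $\eta_i$ with the function $\sum_S\eta_{i,S}1_S$, and absorb the normalization of the cells into $\mu_i$. If $v\in BV$ lies pointwise between $0$ and $w$, then $\hat f-v\in X_n$. Therefore
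\begin{equation}\label{kkt}
|\hat f|_{BV}-|\hat f-v|_{BV}+\sum_i\mu_i\langle\eta_i,v\rangle\le0 .
\end{equation}

If $\eta_{i,S}\ne0$, replacing this entry by zero gives another constraint satisfied by $\hat f$. So $\eta_{i,S}(\langle\phi_S,\hat f\rangle-Y(\phi_S))\ge2\gamma_n$. The noise in each cell is at most $\gamma_n$. Subtracting it, from this inequality and from the equality in \eqref{pattern}, we get
\begin{equation}\label{active}
\frac{\eta_{i,S}}{|S|}\int_Sw\ge\frac{\gamma}{|R_i|^{1/2}}\quad\text{if }\eta_{i,S}\ne0,\qquad\qquad\langle\eta_i,w\rangle\ge\gamma|R_i|^{1/2}.
\end{equation}

\begin{lemma}\label{lem:mult}
Put $M(a)=\sum_{|R_i|\le a}\mu_i|R_i|^{1/2}$. Then $M(1)\le C$, and $M(a_0)\le1$ for some constant $a_0>0$.
\end{lemma}

\begin{proof}
Take $v=w$ in \eqref{kkt}. By \eqref{active} and Lemma~\ref{lem:sign}(i) with $T=0$, we get $\gamma M(1)\le C\|w\|_1\le C\gamma$.

Let $a$ be small, let $T$ be the truncation to $[-\tau,\tau]$ with $\tau=\gamma/(2\sqrt a)$, and let $v=w-T(w)$. By \eqref{tube} and Lemma~\ref{lem:sign}(ii), with $\rho=a^{1/8}$,
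\[
\|v\|_1\le\int_{U_\rho}|w|+\frac1\tau\int_{\{|y|\ge\rho\}}w^2\le C\gamma\big(\rho^\theta+\sqrt a\,\rho^{-2}\big)\le C\gamma a',\qquad a':=a^{\theta/8}.
\]
We bound $\langle\eta_i,v\rangle$ from below in three ranges:
\[
\langle\eta_i,v\rangle\ge
\begin{cases}
\gamma|R_i|^{1/2}-\tau|R_i|\ge\frac12\gamma|R_i|^{1/2},&|R_i|\le a,\\[2pt]
-\int_{R_i}|w|\ge-C\gamma|R_i|^{1/2},&a<|R_i|\le a',\\[2pt]
-\|v\|_1\ge-C\gamma\sqrt{a'}\,|R_i|^{1/2},&|R_i|>a'.
\end{cases}
\]
Now \eqref{kkt} and Lemma~\ref{lem:sign}(i) give $M(a)\le C(M(a')-M(a))+C\sqrt{a'}$, that is,
\[
M(a)\le\frac C{C+1}M(a^{\theta/8})+a^{\theta/16}.
\]
Iterate this $j$ times, where $j$ is fixed so that $(\frac C{C+1})^jM(1)\le1/2$. Then choose $a_0$ so small that each iteration is legitimate and the $j$ error terms add up to at most $1/2$.
\end{proof}

\subsubsection*{Step 3: a local maximum principle}

Let $p=T(\hat f)\ge0$ with $T$ nondecreasing and $1$-Lipschitz, and let $\chi$ be Lipschitz with values in $[0,1]$. The coarea formula gives $|D\hat f|=|D(\hat f-p)|+|Dp|$. Writing $\hat f-\chi p=(\hat f-p)+(1-\chi)p$, we obtain
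\begin{equation}\label{cut}
|\hat f|_{BV}-|\hat f-\chi p|_{BV}\ge\int\chi\,|Dp|-\int p\,|\nabla\chi| .
\end{equation}

\begin{lemma}\label{lem:max}
For every $\rho>0$ and almost every $x$,
\[
\inf_{B(x,\rho)}f-C(\rho)\gamma\le\hat f(x)\le\sup_{B(x,\rho)}f+C(\rho)\gamma .
\]
\end{lemma}

\begin{proof}
It suffices to prove the upper bound for small $\rho$. Put $F=\sum_i\mu_i1_{R_i}$. Splitting the sum at $|R_i|=a_0$, Lemma~\ref{lem:mult} gives $\int_EF\le|E|^{1/2}+C|E|$ for every measurable set $E$.

Fix $x_0$, and let $t>t_0:=\sup_{B(x_0,\rho/2)}f$ be such that $W=\{\hat f>t\}$ has finite perimeter. Use \eqref{kkt} and \eqref{cut} with $v=\chi p$, where $p=\min\{(\hat f-t)_+,\delta\}$ and $\chi$ is supported in $B(x_0,\rho/2)$. Divide by $\delta$ and let $\delta\to0$. By lower semicontinuity,
\[
\int\chi\,|D1_W|\le\int_W\big(|\nabla\chi|+\chi F\big).
\]
Put $V(\varrho)=|W\cap B(x_0,\varrho)|$, and let $\chi$ approximate the indicator of $B(x_0,\varrho)$. For almost every $\varrho<\rho/2$, the isoperimetric inequality for $W\cap B(x_0,\varrho)$ gives
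\[
2\sqrt{\pi V}\le2V'+\sqrt V+CV .
\]
As $\rho$ is small, $V'\ge\sqrt V$. So if $V(\rho/4)>0$, then $V(\rho/2)\ge\rho^2/64$, and $(t-t_0)\rho^2/64\le\|w\|_1\le C\gamma$. Thus $\hat f\le t_0+C(\rho)\gamma$ on $B(x_0,\rho/4)$. Finitely many such balls cover the torus.
\end{proof}

With $\rho=r/2$, Lemma~\ref{lem:max} proves \eqref{gibbs}. A ball of radius $r/2$ centred in $U_{r/2}$ meets only the two sides of one component of $\Sigma$, and $f$ is constant on $B(x,\rho)$ if $|y(x)|\ge\rho$. Hence, almost everywhere,
\begin{equation}\label{over}
\omega\le C_0\gamma,\qquad\qquad|w|\le C(\rho)\gamma\ \text{ on }\{|y|\ge\rho\}.
\end{equation}

\subsubsection*{Step 4: the direction of the forces}

From now on fix $\eps$ so small that the right side of \eqref{flat} is at most $\frac14\gamma|R|^{1/2}$. This is possible because $N\le C\gamma$. Call an index $i$ \emph{small} if $d_{R_i}\le\min\{\ell(\eps),1/(2C_0)\}$, and \emph{large} otherwise. Large parallelograms have area bounded below. By Lemma~\ref{lem:mult}, there is a constant $K\ge1$ with $\sum_{i\text{ large}}\mu_i\le K-1$.

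For small $i$, let $R_i^\circ$ be the union of the cells $S$ of $R_i$ that do not meet $\Sigma$ and have $\eta_{i,S}\ne0$. By \eqref{active}, the mean of $\eta_{i,S}w$ on such a cell exceeds $C_0\gamma$. By \eqref{over}, the cell must meet $U_{r/2}$, hence lie in $U_r$, and $\eta_{i,S}=-s$ is impossible. Thus
\begin{equation}\label{goodsign}
\eta_i=s\qquad\text{almost everywhere on }R_i^\circ .
\end{equation}
These cells push the estimator towards the truth. All other forces are bounded by
\[
G(x)=\sum_{i\text{ large}}\mu_i+\sum_{i\text{ small}}\mu_i\,1\{x\text{ lies in a cell of }R_i\text{ that meets }\Sigma\}.
\]
The next lemma tests \eqref{kkt} by removing the error beyond a curved barrier $\{u=h\}$.

\begin{lemma}\label{lem:barrier}
Let $O\subset U_r$ be a ball, $h>0$, and $u\in C^{1,1}(O)$ with $u\le y$ and $|\nabla u|\ge1/2$. Put $Z=\nabla u/|\nabla u|$, and assume that $|\dv Z|+G\le A'$ on $\{u\ge h\}$. Let $p=T(w)$, where $T$ is nondecreasing, $1$-Lipschitz and zero on $(-\infty,0]$. Assume that $p=0$ almost everywhere on $\{u>h\}$ outside a compact subset of $O$. Finally let $\chi=\varphi(u)1_O$, where $\varphi:\R\to[0,1]$ is Lipschitz, nondecreasing and zero on $(-\infty,h]$. Then
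\[
\int\chi\big(|Dp|+Z\cdot Dp\big)+\sum_{i\text{ small}}\mu_i\int_{R_i^\circ}\chi p\le A'\int\chi p ,
\]
and all terms on the left are nonnegative.
\end{lemma}

\begin{proof}
The function $v=\chi p$ lies between $0$ and $w$, and vanishes outside $O\cap\{y>0\}$. By \eqref{goodsign},
\[
\sum_i\mu_i\langle\eta_i,v\rangle\ge\sum_{i\text{ small}}\mu_i\int_{R_i^\circ}v-\int Gv .
\]
On $O\cap\{y>0\}$ the function $f$ is constant, so $p$ is a function of $\hat f$ there. We may multiply $\chi$ by a cutoff near $\partial O$ without changing any of the terms, so \eqref{cut} applies. Since $|\nabla\chi|=Z\cdot\nabla\chi$ in $O$, an integration by parts gives
\[
|\hat f|_{BV}-|\hat f-v|_{BV}\ge\int\chi\big(|Dp|+Z\cdot Dp\big)+\int v\dv Z .
\]
Insert both bounds into \eqref{kkt}.
\end{proof}

\subsubsection*{Step 5: induction over scales}

Put $A(\rho)=\rho^{1-2/\beta}$. This is the curvature of an arc of height $\rho$ and length $\rho^{1/\beta}$, up to a constant. It is decreasing in $\rho$, and at least one for $\rho\le1$. Consider the statement
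\[
\mathbf H(\rho):\qquad G\le KA(|y|)\quad\text{on }\{\rho\le|y|<r\}.
\]

\begin{lemma}[From forces to errors]\label{lem:point}
If $\mathbf H(\rho/2)$ holds, then $|w|\le C_1\gamma|y|^{-\lambda}$ almost everywhere on $\{|y|\ge\rho\}$. The constant $C_1$ does not depend on $\rho$.
\end{lemma}

\begin{proof}
By \eqref{over} and symmetry, it suffices to bound $w$ from above on $V_+=\{0<y<r\}$. Let $t>0$ be such that $\{w>t\}$ has finite perimeter. Let $W$ be the set of points of density one of $\{w>t\}\cap V_+$, and assume that $b:=\sup_Wy\ge\rho$. We show that $t\le C\gamma b^{-\lambda}$. Applied to a countable dense set of levels $t$, this proves the lemma. By \eqref{over} we may assume that $b$ is smaller than a suitable constant.

Put $\ell=b^{1/\beta}$ and $A=A(b)=b/\ell^2$. Choose $x_0\in W$ with $y(x_0)>7b/8$, and let
\[
u(x)=y(x)-A|x-x_0|^2\qquad\text{on }O=B(x_0,2\ell).
\]
We have $|\nabla u-\nabla y(x_0)|\le Cb/\ell\le1/2$ and $|\dv Z|\le CA$. The level sets of $u$ are therefore graphs of length at most $C\ell$ that end on $\partial O$. For $h\ge b/2$, the set $W_h=W\cap O\cap\{u>h\}$ lies in $B(x_0,\ell)\cap\{b/2<y\le b\}$. Its area $V(h)$ is at most $Cb\ell$, and it is positive for $h\le7b/8$.

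Let $\Xi_h$ be the part of the reduced boundary of $W$ in $O\cap\{u>h\}$, and let $\nu_W$ be its outer normal. By $\mathbf H(\rho/2)$ we have $G\le CA$ on $\{u\ge b/2\}$. Apply Lemma~\ref{lem:barrier} with $p=\min\{(w-t)_+,\delta\}$, divide by $\delta$, let $\delta\to0$, and then let $\varphi$ increase to $1_{(h,\infty)}$. This gives
\begin{equation}\label{excess}
\int_{\Xi_h}(1-Z\cdot\nu_W)\,d\cH^1\le CAV(h).
\end{equation}
Let $\mathcal L(h)=\cH^1(W\cap O\cap\{u=h\})\le C\ell$. For almost every $h$, the Gauss--Green formula on $W_h$ reads $\int_{\Xi_h}Z\cdot\nu_W=\mathcal L(h)+\int_{W_h}\dv Z$. Adding this to \eqref{excess}, and using $Ab\le1$, we find
\begin{equation}\label{length}
\cH^1(\Xi_h)\le\mathcal L(h)+CAV(h)\le C\ell .
\end{equation}
The isoperimetric inequality for $W_h$ now gives $2\sqrt{\pi V(h)}\le2\mathcal L(h)+CAV(h)$. Since $A\sqrt{V(h)}\le C(b/\ell)^{3/2}$ is small, $\mathcal L(h)>0$ for almost every $h\in(b/2,7b/8)$.

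For these $h$, the curve $\{u=h\}$ meets $W$ in a set of positive length, and avoids $W$ near its ends. By the slicing theorem for $BV$ functions \cite[Section 3.11]{AFP}, applied in coordinates that straighten the level sets of $u$, almost every such curve meets the reduced boundary of $W$. Fix $h\in(b/2,5b/8)$ for which \eqref{length} holds. The coarea formula on $\Xi_h$, the bound $|Z\cdot\nu_W^\perp|^2\le2(1-Z\cdot\nu_W)$ and the Cauchy--Schwarz inequality give
\[
\frac b4\le\int_{\Xi_h}|\nabla u\cdot\nu_W^\perp|\,d\cH^1\le C\big(AV(h)\,\ell\big)^{1/2}.
\]
Hence $V(h)\ge cb\ell=cb^{2\lambda}$. By \eqref{cap}, $tV(h)\le C\gamma b^\lambda$, and so $t\le C\gamma b^{-\lambda}$.
\end{proof}

\begin{lemma}[From errors to forces]\label{lem:force}
Assume $\mathbf H(\eps\rho/2)$. For a point $x_0$, let $I$ be the set of small indices $i$ such that $R_i$ contains $x_0$, meets $\Sigma$ and has $\rho\le\rho_{R_i}<2\rho$. Then $\sum_{i\in I}\mu_i\le C_2A(\rho)$, with $C_2$ independent of $\rho$ and $x_0$.
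\end{lemma}

\begin{proof}
We may assume that $I$ is nonempty, so that $\rho\le1$. Put $\ell=\rho^{1/\beta}$ and $A=A(\rho)=\rho/\ell^2$. For $i\in I$, \eqref{width} gives $R_i\subset\overline{B(x_0,4\ell)}$ and $|R_i|\le8\rho^{2\lambda}$.

Let $R_i'=R_i^\circ\setminus R_i^\flat$, a subset of $\{|y|>\eps\rho\}$. By \eqref{active}, \eqref{goodsign} and the choice of $\eps$,
\begin{equation}\label{outer}
\int_{R_i'}sw\ge\frac34\gamma|R_i|^{1/2}.
\end{equation}
By Lemma~\ref{lem:point}, $|w|\le C\gamma\rho^{-\lambda}$ on $R_i'$. So \eqref{outer} forces $|R_i|^{1/2}\ge c\rho^\lambda$. If $\rho$ exceeds a fixed constant, the claim now follows from $M(1)\le C$. We may therefore take $\rho$ small.

Put $\tau=\gamma\rho^{-\lambda}/12$. Then $\tau|R_i|\le\frac14\gamma|R_i|^{1/2}$, and \eqref{outer} gives
\begin{equation}\label{lowerv}
\int_{R_i'}(sw-\tau)_+\ge c\gamma\rho^\lambda .
\end{equation}
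By Lemma~\ref{lem:point} again, $|w|\le\tau$ on $\{|y|\ge C_3\rho\}$ for a constant $C_3\ge1$. Let
\[
u(x)=y(x)-A\big(|x-x_0|-4\ell\big)_+^2\qquad\text{on }O=B\big(x_0,(5+\sqrt{C_3})\ell\big),
\]
and let $p=(w-\tau)_+$ and $h=\eps\rho/2$. Where $u>h$ and $p>0$ we have, almost everywhere, $0<y<C_3\rho$ and $|x-x_0|<(4+\sqrt{C_3})\ell$. For small $\rho$ we also have $O\subset U_r$, $|\nabla u-\nabla y|\le C\rho/\ell\le1/2$ and $|\dv Z|\le CA$. Finally, $G\le CA$ on $\{u\ge h\}$ by $\mathbf H(\eps\rho/2)$.

Apply Lemma~\ref{lem:barrier} with $\varphi=1$ on $[\eps\rho,\infty)$, so that $\chi=1$ on $R_i'\cap\{y>0\}$. With \eqref{cap} we get
\[
\sum_{i\in I}\mu_i\int_{R_i'\cap\{y>0\}}(w-\tau)_+\le CA\int\chi p\le CA\gamma\rho^\lambda .
\]
Add the symmetric inequality for $\{y<0\}$, and compare with \eqref{lowerv}.
\end{proof}

\begin{proof}[Conclusion of the proof of Theorem~\ref{thm:plane}]
The statement $\mathbf H(r)$ is vacuous. Assume $\mathbf H(\rho)$, and let $\rho/2\le|y(x)|<r$. If $x$ lies in a cell of a small $R_i$ and that cell meets $\Sigma$, then $\rho_{R_i}\ge m|y(x)|/2$ by \eqref{width}. Put $\rho_j=2^{j-1}m|y(x)|$ for $j\ge0$. If $m\ge8/\eps$, then $\eps\rho_j/2\ge\rho$, so Lemma~\ref{lem:force} applies to each $\rho_j$. Since $\beta<2$,
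\[
G(x)\le K-1+C_2\sum_{j\ge0}A(\rho_j)\le K-1+Cm^{1-2/\beta}A(|y(x)|).
\]
The constant $C$ does not depend on $m$ or $\rho$, and $m\to\infty$. For large $n$ we have $Cm^{1-2/\beta}\le1$, and hence $G(x)\le KA(|y(x)|)$. This is $\mathbf H(\rho/2)$. Thus $\mathbf H(\rho)$ holds for all $\rho>0$, and Lemma~\ref{lem:point} gives \eqref{pointwise}. This proves a).

By a), $|w|\le C\min\{1,\gamma|y|^{-\lambda}\}$, where $C$ now depends on $L$ as well. Since $|U_t|\le Ct$,
\[
\|w\|_q^q\le C\int_0^1\min\{1,\gamma t^{-\lambda}\}^q\,dt\le C\gamma^{\min\{q,1/\lambda\}}\log n .
\]
This gives b), because $1/(2\lambda)=\beta/(1+\beta)$.
\end{proof}

\subsection{Minimax lower bound}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $f_0=1_{\{0<x_d<1/2\}}$. Comparing $f_0$ with $(1-n^{-1/2})f_0$ gives the lower bound $cn^{-1/2}$.

Next let $1/\ell=\lceil n^{1/(\alpha+d-1)}\rceil$. Let $\varphi\ge0$ be a nonzero smooth function supported in $(0,1)^{d-1}$, with small $C^{\lceil\alpha\rceil}$-norm. Write $x=(x',x_d)$, and for $j\in\{0,\dots,1/\ell-1\}^{d-1}$ put
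\[
E_j=\big\{x:\tfrac12\le x_d<\tfrac12+\ell^\alpha\varphi(x'/\ell-j)\big\}.
\]
The functions $f_a=f_0+\sum_ja_j1_{E_j}$, $a_j\in\{0,1\}$, belong to $\cE^\alpha(r,L)$: for $\psi$ take the signed vertical distance to the edge. Since $|E_j|\le C/n$, changing one $a_j$ changes the law of $Y$ by a bounded Kullback--Leibler divergence.

Let $\hat a_j\in\{0,1\}$ be the constant closest to $\hat f$ in $L^1(E_j)$. If $\hat a_j\ne a_j$, then $\int_{E_j}|\hat f-f_a|\ge|E_j|/2$. By Assouad's lemma \cite[Theorem 2.12]{Tsy}, for some $a$ the expected number of such $j$ is a fixed fraction of all indices. With $E=\bigcup_jE_j$ this gives $\E\int_E|\hat f-f_a|\ge c|E|$. By H\"older's inequality, $\E\|\hat f-f_a\|_q\ge c|E|^{1/q}\ge c\ell^{\alpha/q}$.
\end{proof}

\section{Summary and outlook}\label{sec:out}

With thin sets in the dictionary, minimizing total variation under multiscale constraints recovers smooth edges at the minimax exponent and remains nearly minimax over bounded variation. Wavelet constraints have only the second property.

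The planar result falls short of the higher-dimensional one in two respects. First, it needs $\beta<2$, because the factor $m^{1-2/\beta}$ must absorb the constant lost in each step of the induction. We do not know whether the loss $n^\eps$ can be reduced to a power of $\log n$. The same step requires $m$ to be large, so the theorem is asymptotic and gives no useful bound on the sample size needed. Second, the proof uses the block constraint to fix the sign of the forces. Whether \eqref{est} with a curvelet or shearlet frame attains the squared rate $n^{-2/3}$ remains open.

We have also assumed separated edges and constant pieces. Corners, junctions and smoothly varying pieces do not admit the calibration of Lemma~\ref{lem:sign}. For $\alpha>d-1$ and $q>1$, Theorem~\ref{thm:slab} does not match the lower bound. It would be interesting to extend the induction over multipliers to these cases.

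\section{Appendix}

\subsection{Geometry of the parallelograms}

\begin{lemma}\label{lem:geo}
There is $c_1>0$ such that the following holds for large $n$.
\begin{itemize}
\item[a)] Every convex set $B$ with $d_B\le c_1$ and $|B|\ge n^{-2}$ lies in some $R\in\cR_n$ with $|R|\le C\Gamma(B)^2$ and $d_R\le5d_B$.
\item[b)] If $R\in\cR_n$ and $B\subset R$ is convex with $|B|\le\delta|R|$, $0<\delta\le1$, then $B$ is covered by rectangles $B_j$ of diameter at most one with $\sum_j\Gamma(B_j)\le C\delta^{(\beta-1)/8}|R|^{1/2}$.
\item[c)] For $0<\eps\le1/12$ put $\ell(\eps)=\min\{r/4,(\eps r/2)^{1/(2-\beta)}\}$. Let $R\in\cR_n$ meet $\Sigma$, with $d_R\le\ell(\eps)$. Fix $\xi\in R\cap\Sigma$, and let $\rho_R$ be the width of $R$ in the direction $\nu(\xi)$. Then \eqref{width} holds, and $R\cap\{|y|\le2\eps\rho_R\}$ lies in a convex subset of $R$ of area at most $12\eps|R|$.
\end{itemize}
\end{lemma}

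\begin{proof}
A convex set $B$ lies in a rectangle with sides $d_B$ and $b\le d_B$, where $|B|\le bd_B\le2|B|$. To see this, take one side parallel to a diameter.

a) Here $b\ge n^{-2}$. Put $b'=b+100d_B^\beta$, which is at most $2d_B$ if $c_1$ is small. Take the concentric rectangle with sides $2d_B$ and $2b'$. Move three of its vertices to the nearest grid points, and complete them to a parallelogram $R$. No vertex moves by more than $Cn^{-3}$. Hence $B\subset R$, $d_R\le5d_B$ and $3b'd_B\le|R|\le5b'd_B$. In particular $d_R^{1+\beta}\le125d_B^{1+\beta}\le2|R|$.

b) Cut the rectangle around $B$ into $k=\lceil\delta^{-1/4}\rceil$ pieces with sides $d_B/k$ and $b$. We have $b^2\le bd_B\le2\delta|R|$ and $d_B^{1+\beta}\le2|R|$. Therefore
\[
\sum_j\Gamma(B_j)\le Ck\Big(\Big(\frac{bd_B}{k}\Big)^{1/2}+\Big(\frac{d_B}k\Big)^{\frac{1+\beta}2}+b\Big)\le C\Big(\sqrt{k\delta}+k^{\frac{1-\beta}2}+k\sqrt\delta\Big)|R|^{1/2},
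\]
which gives the claim.

c) Clearly $|R|\le\rho_Rd_R$, so $d_R^\beta\le2\rho_R$ by the definition of $\cR_n$. It follows that $d_R^2/r\le\eps\rho_R$. Put $l(x)=\nu(\xi)\cdot(x-\xi)$. On $R$ we have $|l|\le\rho_R$ and $|\nabla(y-l)|\le d_R/r$. Thus $|y-l|\le\eps\rho_R$ on $R$. On each cell, $l$ oscillates by $\rho_R/m$ and $y-l$ by at most $\eps\rho_R/m$. This proves \eqref{width}.

The set $R\cap\{|y|\le2\eps\rho_R\}$ lies in $R\cap\{|l|\le3\eps\rho_R\}$. By convexity, each chord of $R$ on which $l$ is constant has length at most $2|R|/\rho_R$. The area bound follows.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:bv}}

On $\cA_n$, both estimators have an error $w$ with $|w|_{BV}\le2L$ and $\|w\|_\infty\le2\log n$. Moreover $|\int_Qw|\le\bar\gamma|Q|^{1/2}$ for all dyadic cubes of side between $1/n$ and $1/4$, where $\bar\gamma=C\log n/\sqrt n$.

Let $w_j$ be obtained by averaging $w$ over the dyadic cubes of side $2^{-j}$, for $2\le j\le J=\lfloor\log_2n\rfloor$. Then $\|w_j\|_\infty\le\bar\gamma2^{jd/2}$, and $\|w-w_j\|_1\le C2^{-j}$ by Poincar\'e's inequality. With $q^*=1+2/d$ we get
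\[
\|w_{j+1}-w_j\|_{q^*}^{q^*}\le C(\bar\gamma2^{jd/2})^{2/d}\,2^{-j}=C\bar\gamma^{2/d},\qquad\|w-w_J\|_{q^*}^{q^*}\le\frac{C(\log n)^{2/d}}{n}\le C\bar\gamma^{2/d}.
\]
Summing over $j$ gives $\|w\|_{q^*}\le C\bar\gamma^{2/(d+2)}\log n$. This proves the claim for $q\le q^*$. For $q>q^*$, interpolate with $\|w\|_\infty\le2\log n$. \qed

\subsection{Proof of Proposition~\ref{prop:wav}}

Let $\Lambda\ge1$ be a constant to be chosen, let $1/\ell$ be a large integer, and put $b=\Lambda\ell^2$. Define
\[
f=1_{\{0<x_d<1/2+\zeta(x_1)\}},\qquad\zeta(x_1)=b\sin(2\pi x_1/\ell).
\]
Since $|\zeta''|\le4\pi^2\Lambda$, we have $f\in\cE^2(r,2)$ with $r=1/(100\Lambda)$. Let $g$ be the average of $f$ over $x_1$. Then $|g|_{BV}=2$, whereas $|f|_{BV}\ge2+cb^2/\ell^2=2+c\Lambda b$. The constants $c,C$ below do not depend on $\Lambda$ until it has been fixed.

\textbf{Step 1: $g$ is feasible.} The function $f-g$ is bounded by one and supported in $\{|x_d-1/2|\le b\}$. In $x_1$ it has period $\ell$ and mean zero. For a wavelet $\phi$ at scale $t$, integrating by parts either zero or $p$ times in $x_1$ gives
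\[
|\langle\phi,f-g\rangle|\le Cb\,t^{d/2-1}\min\{1,(\ell/t)^p\}\le C\Lambda\ell^{1+d/2}.
\]
Let $1/\ell$ be the smallest integer for which the right side is at most $\gamma_n/10$. Then $b\ge\Lambda\ell^{1+d/2}\ge c\gamma_n$. With probability tending to one, all noise coefficients are at most $0.9\gamma_n$, since $0.81\kappa^2>1$. On this event $g$ is feasible, and so $|f|_{BV}-|\hat f_\Phi|_{BV}\ge c\Lambda b$.

\textbf{Step 2: this forces an error at the edge.} Fix a smooth field $z_0$ with $|z_0|\le1$ that equals $e_d$ near $\{x_d=0\}$ and $-e_d$ near $\{x_d=1/2\}$. Let $\chi$ be a smooth cutoff equal to one on $[-1,1]$ and supported in $(-2,2)$. Put $z=z_0$ outside the strip $E=\{|x_d-1/2|\le2b\}$, and on $E$ put
\[
z=\vartheta e_1-\sqrt{1-\vartheta^2}\,e_d,\qquad\vartheta=\chi\Big(\frac{x_d-1/2}b\Big)\frac{\zeta'(x_1)}{\sqrt{1+\zeta'(x_1)^2}} .
\]
Then $|z|\le1$, $z\cdot Df=|Df|$ and $|\dv z-\dv z_0|\le C\Lambda1_E$. With $w=\hat f_\Phi-f$ it follows that
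\[
c\Lambda b\le|f|_{BV}-|\hat f_\Phi|_{BV}\le\int w\dv z\le C\Lambda\int_E|w|+|\langle w,\dv z_0\rangle| .
\]
At level $j$, the wavelet coefficients of $\dv z_0$ have $\ell^1$-norm at most $C2^{j(d/2-p)}$. Those of $w$ are at most $2\gamma_n$ for the elements of $\Phi_n$, and at most $C2^{-jd/2}\log n$ otherwise. Since $p>d/2$, we get $|\langle w,\dv z_0\rangle|\le C\gamma_n\le Cb$.

A large fixed $\Lambda$ therefore gives $\int_E|w|\ge cb$. As $|E|=4b$, H\"older's inequality yields $\|w\|_q\ge cb^{1/q}$. Finally, $b\asymp\gamma_n^{4/(d+2)}$. \qed

\end{document}
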